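\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of the Isomorphism of Semicircular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Shlyakhtenko's theorem that the reduced free
product of two tracial $C^*$-algebras containing Haar unitaries absorbs any
countable free semicircular family, by an isomorphism which fixes one factor and
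conjugates the other by a unitary close to $1$. In particular, free semicircular
$n$-tuples generate isomorphic $C^*$-algebras for all $2\le n\le\infty$, and the
free group factors are isomorphic. The new idea is to absorb a semicircular
element one small corner at a time. This can be done with an explicit derivation,
and it removes the central limit argument, the approximate inversion and the
singular kernel from the proof.
\end{abstract}

\maketitle

\section{Introduction.}

$K$-theory recovers $n$ from $C^*_{\red}(\mathbb F_n)$ \cite{PV}. In contrast,
OpenAI \cite{OpenAI} proved that the factors $L(\mathbb F_n)$, $n\ge2$, are all
isomorphic. Shlyakhtenko \cite{Sh} then adapted that argument to $C^*$-algebras
and showed, for a free semicircular system $S_1,S_2,\dots$, that
\begin{itemize}
\item $C^*(S_1,\dots,S_n)\cong C^*(S_1,S_2)$ for $2\le n\le\infty$;
\item $C^*_{\red}(\mathbb F_m)*_{\red}C^*(S_1,\dots,S_n)\cong
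C^*_{\red}(\mathbb F_m)$ for $2\le m\le\infty$ and $1\le n\le\infty$.
\end{itemize}
Both are cases of an absorption theorem, which has since been used in the
classification of reduced free products \cite{ELN}. Our purpose is to give a
simpler proof of that theorem.

The following notation is fixed throughout. Let $A_1,A_2$ be unital
$C^*$-algebras with faithful tracial states, let $u\in A_1$ and $v\in A_2$ be Haar
unitaries, and let $(S_j)_{j\in J}$ be a finite or countable free family of
standard semicircular elements. Put
\begin{align*}
\mathcal B&=A_1*_{\red}A_2, & \mathcal C&=\mathcal B*_{\red}C^*(S_j:j\in J),\\
B&=C^*(u,v)\subset\mathcal B, & C&=C^*(u,v,S_j:j\in J)\subset\mathcal C.
\end{align*}
The free product trace $\tau$ on $\mathcal C$ is faithful, and weak closures are
taken in its GNS representation.

\begin{thm}[Shlyakhtenko]\label{thm:main}
For every $\epsilon>0$ there are a unitary $U\in C$ with $\|U-1\|<\epsilon$ and a
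trace-preserving isomorphism $\Phi$ of $\mathcal B$ onto $\mathcal C$ such that
\[
\Phi|_{A_1}=\Ad U|_{A_1},\qquad \Phi|_{A_2}=\id,\qquad \Phi(B)=C.
\]
\end{thm}

This statement contains Theorem 4.1, Corollary 4.2 and Theorem 5.2 of \cite{Sh};
see \S\ref{sec:consequences}.

\subsection{An approximation criterion}

We first reduce the theorem to moving a single semicircular element close to $B$.

\begin{defn}
A trace-preserving automorphism $\alpha$ of $\mathcal C$ is \emph{admissible} if
$\alpha(C)=C$, $\alpha|_{A_2}=\id$, and $\alpha|_{A_1}=\Ad U|_{A_1}$ for some
unitary $U\in C$. We say that $U$ \emph{implements} $\alpha$, and write
$|\alpha|$ for the infimum of $\|U-1\|$ over all such $U$.
\end{defn}

If $U$ and $V$ implement $\alpha$ and $\beta$, then $\alpha(V)U$ implements
$\alpha\beta$ and $\alpha^{-1}(U^*)$ implements $\alpha^{-1}$. So the admissible
automorphisms form a group, with $|\alpha\beta|\le|\alpha|+|\beta|$ and
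$|\alpha^{-1}|=|\alpha|$. Since $A_1$ and $A_2$ generate $\mathcal B$,
\begin{equation}\label{eq:small}
\|\alpha(b)-b\|\to0\quad\text{as }|\alpha|\to0,\qquad\text{for each fixed }b\in\mathcal B.
\end{equation}

\begin{prop}\label{prop:criterion}
Suppose that for every $j\in J$ and $\eta>0$ there is an admissible $\alpha$ which
fixes $S_i$ for all $i\ne j$ and satisfies
\[
|\alpha|<\eta,\qquad \dist(\alpha(S_j),B)<\eta.
\]
Then the conclusion of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
Let $j_1,\dots,j_n\in J$ be distinct and let $\eta>0$. By the hypothesis and
\eqref{eq:small}, we can successively choose admissible $\alpha_r$, fixing $S_i$
for $i\ne j_r$, and $b_r\in B$, so that the numbers
\[
|\alpha_r|,\qquad \|\alpha_r(S_{j_r})-b_r\|,\qquad \|\alpha_r(b_s)-b_s\|\quad(s<r)
\]
are less than $\eta/n$. Then $\beta=\alpha_n\cdots\alpha_1$ satisfies
$|\beta|<\eta$ and $\|\beta(S_{j_r})-b_r\|<\eta$ for all $r$. Hence there are
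admissible $\beta_k$ with $|\beta_k|\to0$ such that
\begin{equation}\label{eq:dist}
\dist(\beta_k(z),B)\to0
\end{equation}
for $z=S_j$, $j\in J$. The elements $z$ satisfying \eqref{eq:dist} form a
$C^*$-algebra, which contains $B$ by \eqref{eq:small}. It therefore contains $C$.

Let $(z_n)_{n\ge1}$ be a sequence in $C$ all of whose tails are dense in $C$.
Starting from $\gamma_0=\id$ and $U_0=1$, choose admissible $\gamma_n$,
implemented by $U_n$, and elements $b_n\in B$ with
\[
\|U_n-U_{n-1}\|<2^{-n}\epsilon,\qquad
\|\gamma_n(b_s)-\gamma_{n-1}(b_s)\|<2^{-n}\ \ (s<n),\qquad
\|\gamma_n(b_n)-z_n\|<2^{-n}.
\]
To do so, take $\gamma_n=\gamma_{n-1}\beta_k^{-1}$ with $k$ large. The first two
conditions can be met because $|\beta_k^{-1}|\to0$, and the third by
\eqref{eq:dist} for $z=\gamma_{n-1}^{-1}(z_n)$.

Now $U_n\to U\in C$ with $\|U-1\|<\epsilon$. So $\gamma_n|_{\mathcal B}$ converges
pointwise to a trace-preserving embedding $\Phi$, equal to $\Ad U$ on $A_1$ and to
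the identity on $A_2$. We have $\Phi(B)\subset C$ and
$\|\Phi(b_n)-z_n\|\le2^{1-n}$, whence $\Phi(B)=C$. Thus $\Phi(\mathcal B)$ contains
$U$, $UA_1U^*$, $A_2$ and every $S_j$, and equals $\mathcal C$.
\end{proof}

\subsection{Outline of the proof}

Fix $S=S_j$. As in \cite{Sh}, we use the flow of a derivation $D$ which is small on
$A_1$, vanishes on $A_2$, and rotates $S$ towards an element $\xi\in B$. In
\cite{Sh} one arranges that $DS=-\xi$ and $D\xi\approx S$, and the second relation
accounts for most of the work. It requires an approximate inverse for the Fox
derivative of a long word. This is found through a central limit theorem and the
free Poisson law \cite[Lemmas 3.1 and 3.2]{Sh}, following \cite{OpenAI}. It also
requires a singular kernel, which has to be regularized, lifted and corrected
\cite[Lemma 3.3 and Proposition 3.4]{Sh}.

We dispense with all of these steps. Take
\[
w=u\,v\,u^2\,v\,u^4\cdots v\,u^{2^m},\qquad \xi=(w+w^*)/\sqrt2,
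\]
and let $f$ be a cutoff function of $v$, living under a spectral projection $p$ of
small trace $\delta$. An explicit derivation, of size $O(m^{-1/2})$ on $A_1$,
satisfies
\[
DS=-f\xi f,\qquad D\xi=fSf+E.
\]
We do not try to make $E$ negligible compared with $fSf$. Only its corner $pEp$
affects the motion of $S$, and in \S\ref{sec:derivation} this corner is shown to be
$O(\delta^{3/2})$, uniformly in $m$. So the flow carries one corner of $S$ into
$B$, up to an error of that size. In \S\ref{sec:absorption} we treat about
$\delta^{-2}$ corners in turn. Each point of the spectrum of $v$ is involved in only
$O(\delta^{-1})$ of them, so the total error is $O(\delta^{1/2})$.

\subsection*{Acknowledgements}

The strategy of moving a long word by a flow that barely moves the generators, and
then iterating, is from \cite{OpenAI}. Rotating a semicircular element against a
conjugate variable, keeping track of a small conjugating unitary, and separating
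words by lacunary exponents are taken from \cite{Sh}. Proposition
\ref{prop:criterion} is an Elliott intertwining argument and a variant of
\cite[Proposition 1.2]{Sh}. The material in \S\ref{sec:flows} is a special case of
constructions in \cite{Cyclomorphy} and \cite[Appendix]{Microstates}, applied to the
liberation derivation of \cite{Liberation}; compare \cite[Lemma 2.2]{Sh}. We include
proofs of all of it. Our derivation is a normalized gradient of $\xi$, a choice
suggested by the free Malliavin--Stein method \cite{KNPS}. The contribution of this
paper is the localization to corners in \S\S\ref{sec:derivation}--\ref{sec:absorption}.

\section{Trace-preserving flows}\label{sec:flows}

From now on $j\in J$ is fixed and $S=S_j$. We use two standard facts about a
standard semicircular element which is free from a unital $C^*$-subalgebra
$A\subset\mathcal C$. The first is integration by parts \cite[\S3]{EntropyV}: for
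$q_0,\dots,q_n\in A$,
\begin{equation}\label{eq:SD}
\tau(Sq_0Sq_1\cdots Sq_n)=\sum_{i=1}^n\tau(q_0S\cdots Sq_{i-1})\,\tau(q_iS\cdots Sq_n).
\end{equation}
The second is the Fock model \cite{AValued}: $C^*(A,S)$ has a faithful
representation in which, for a bounded operator $\ell$,
\begin{equation}\label{eq:Fock}
S=\ell+\ell^*,\qquad \ell^*a\ell=\tau(a)1\quad(a\in A).
\end{equation}

Let $\mathcal C_0\subset\mathcal C$ be the algebraic free product of $A_1$, $A_2$
and the algebras $\mathbb C[S_i]$. Let $C_0$ be the $*$-algebra generated by $u$,
$C^*(v)$ and the $S_i$; it is dense in $C$. For $H=-H^*$ and $K=K^*$ in $C_0$, let
$D=D_{H,K}$ be the $*$-derivation of $\mathcal C_0$ given by
\[
Da=Ha-aH\quad(a\in A_1),\qquad D|_{A_2}=0,\qquad DS=-K,\qquad DS_i=0\quad(i\ne j).
\]

\begin{lem}\label{lem:flow}
If $\tau\circ D=0$, there is a point-norm continuous one-parameter group
$(\alpha_t)$ of admissible automorphisms, fixing $S_i$ for $i\ne j$, such that
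\[
\frac{d}{dt}\alpha_t(q)=\alpha_t(Dq)\quad(q\in\mathcal C_0),\qquad
|\alpha_t|\le|t|\,\|H\|.
\]
\end{lem}

\begin{proof}
By a letter we mean a contraction in $A_1\cup A_2$ or one of the $S_i/2$. There are
$M,d\ge1$ such that $D$ maps each letter to a linear combination of products of at
most $d+1$ letters, with coefficients of total absolute value at most $M$. For a
product $q$ of $l$ letters, it follows that
\[
\|D^nq\|\le M^n\,l(l+d)\cdots(l+(n-1)d).
\]
Thus $\alpha_t(q)=\sum_nt^nD^nq/n!$ converges absolutely for all
$q\in\mathcal C_0$ when $|t|<1/(Md)$. By the Leibniz rule $\alpha_t$ is a
$*$-homomorphism. It preserves $\tau$, hence also
$\|q\|=\lim_n\tau((q^*q)^n)^{1/2n}$, and so it extends to $\mathcal C$. Rearranging
the series gives $\alpha_s\alpha_t=\alpha_{s+t}$ for $|s|+|t|<1/(Md)$. These maps
therefore extend to a continuous one-parameter group of automorphisms with the
stated derivative. It fixes $A_2$ and the $S_i$, $i\neq j$, and it preserves $C$
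because $D(C_0)\subset C_0$.

The linear equation $U_t'=\alpha_t(H)U_t$, $U_0=1$, has a unitary solution in $C$
with $\|U_t-1\|\le|t|\,\|H\|$. For $a\in A_1$ the derivative of
$U_t^*\alpha_t(a)U_t$ is zero, so $U_t$ implements $\alpha_t$.
\end{proof}

Let $G\cong\mathbb F_2$ be the group of unitaries generated by $u$ and $v$.

\begin{lem}\label{lem:trace}
Let $x,y\in G$ be reduced words such that $x$ ends with $v$ and $y$ begins with $u$.
Let $w=xy$ and $f=f^*\in C^*(v)$. Then $\tau\circ D_{H,K}=0$ for
\[
H=x^*fSfy^*-yfSfx,\qquad K=f(w+w^*)f.
\]
\end{lem}

\begin{proof}
Give $\mathcal C_0\otimes\mathcal C_0$ the bimodule structure
$g(a\otimes b)h=ga\otimes bh$. Put $(a\otimes b)\#z=azb$ and
$\sigma=\tau\otimes\tau$. Let
$\partial:\mathcal C_0\to\mathcal C_0\otimes\mathcal C_0$ be the derivation with
$\partial a=1\otimes a-a\otimes1$ on $A_1$ which vanishes on the other free factors.
Thus $\partial$ cuts a word just before and just after each letter from $A_1$, with
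signs $+$ and $-$.

Let $q$ be an alternating product of centered elements of the free factors. Its
nonempty initial and final segments have trace zero. Hence
$(\tau\otimes\id)\partial q$ is $q$ if $q$ begins in $A_1$, and is $0$ otherwise.
Likewise $(\id\otimes\tau)\partial q$ is $-q$ if $q$ ends in $A_1$, and is $0$
otherwise. In particular $\sigma\circ\partial=0$ on $\mathcal C_0$. For arbitrary
$r\in\mathcal C_0$, the Leibniz rule and these formulas for $x,y,x^*,y^*$ give
\begin{align*}
0&=\sigma(\partial(x^*ry^*))=\sigma(x^*\,\partial r\,y^*)-\tau(w^*r),\\
0&=\sigma(\partial(yrx))=\sigma(y\,\partial r\,x)+\tau(wr).
\end{align*}
Subtract, and replace $r$ by $frf$. Since $\partial f=0$, we get
\begin{equation}\label{eq:conj}
\sigma(x^*f\,\partial r\,fy^*)-\sigma(yf\,\partial r\,fx)=\tau(Kr).
\end{equation}

Now let $q=q_0Sq_1\cdots Sq_n$, where the $q_i$ are words not involving $S$. For
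$1\le i\le n$ let $r_i=(q_iS\cdots Sq_n)(q_0S\cdots Sq_{i-1})$ be the word obtained by
deleting the $i$-th $S$ and reading cyclically from there. For $g,h\in B$ we have
\begin{equation}\label{eq:pairing}
\tau(\partial q\#gSh)=\sum_{i=1}^n\sigma(g\,\partial r_i\,h).
\end{equation}
Indeed, a cut $q'\otimes q''$ of $q$ contributes $\pm\tau(Shq''q'g)$ to the left
side. By \eqref{eq:SD} this is a sum of terms $\pm\tau(hr'')\tau(r'g)$, one for each
way of writing $q''q'=r''Sr'$. If the displayed $S$ is the $i$-th one of $q$, then
$r'\otimes r''$ is the same cut made in $r_i$, and the term equals
$\pm\sigma(g(r'\otimes r'')h)$. This proves \eqref{eq:pairing}. Together with
\eqref{eq:conj} it gives
\[
\tau(Dq)=\tau(\partial q\#H)-\sum_{i=1}^n\tau(Kr_i)=0.\qedhere
\]
\end{proof}

\section{An explicit liberation derivation}\label{sec:derivation}

A smooth function $T(\zeta,\omega)=\sum_{r\in\mathbb Z}\zeta^r\hat T_r(\omega)$ on
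$\mathbb T^2$ acts on any $C^*$-algebra containing $v$ by
\[
T\#z=\sum_{r\in\mathbb Z}v^r\,z\,\hat T_r(v).
\]
The norm of this operation is at most the $\ell^1$ norm of the Fourier coefficients
of $T$. It commutes with admissible automorphisms, and $(TT')\#z=T\#(T'\#z)$. By a
\emph{kernel} we mean a smooth symmetric function $T:\mathbb T^2\to[-1,1]$. For a
kernel, $(T\#z)^*=T\#z^*$.

Fix an open set $I\subset\mathbb T$ of normalized Haar measure $\delta$, and a smooth
function $\varphi:\mathbb T\to[0,1]$ vanishing outside $I$. Put
\[
p=1_I(v)\in W^*(v),\qquad f=\varphi(v),\qquad
\Theta(\zeta,\omega)=\varphi(\zeta)\varphi(\omega),
\]
so that $\Theta\#z=fzf$. Call a kernel \emph{local} if it vanishes outside
$I\times I$.

\subsection{A norm estimate in a corner}

Let $\deg:G\to\mathbb Z$ be the homomorphism with $\deg u=1$ and $\deg v=0$.
Inspection of reduced words shows that
\begin{equation}\label{eq:malnormal}
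g^{-1}v^rg\notin\langle v\rangle\qquad(g\in G\setminus\langle v\rangle,\ r\ne0).
\end{equation}
We also need the familiar bound for the product of two free projections:
\begin{equation}\label{eq:php}
\|php\|\le2\sqrt\delta\qquad(h\in G\setminus\langle v\rangle).
\end{equation}
To prove it, we may assume that $h$ begins and ends with $u^{\pm1}$, since $v$
commutes with $p$. Let $P$ project $\ell^2(G)$ onto the span of the reduced words
that do not begin with $v^{\pm1}$. These lie in distinct cosets $\langle v\rangle g$,
so $PpP=\delta P$ and $\|pP\|=\sqrt\delta$. Also $(1-P)h(1-P)=0$, that is,
$h=Ph+(1-P)hP$. This gives \eqref{eq:php}.

\begin{lem}\label{lem:corner}
Let $g_1,\dots,g_N\in G$ have distinct degrees, and let $h_1,\dots,h_N\in G$ have
distinct degrees. Put $Y=\sum_\nu g_\nu fSfh_\nu$.
\begin{enumerate}
\item $\|Y\|\le2\sqrt N$.
\item If none of the $g_\nu,h_\nu$ lies in $\langle v\rangle$, then
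$\|T\#Y\|\le4\delta^{3/2}\sqrt N$ for every local kernel $T$.
\end{enumerate}
\end{lem}

\begin{proof}
In the model \eqref{eq:Fock} with $A=B$ we have $Y=L+\tilde L^*$, where
$L=\sum_\nu g_\nu f\ell fh_\nu$ and $\tilde L$ is the same sum for the pairs
$(h_\nu^{-1},g_\nu^{-1})$. These pairs satisfy the same hypotheses, and
$T\#\tilde L^*=(T\#\tilde L)^*$. It is thus enough to prove half of each bound for
$L$.

Note that $\tau(fgf)=0$ for $g\in G\setminus\langle v\rangle$. Hence
$L^*L=\tau(f^2)\sum_\nu h_\nu^*f^2h_\nu\le N$, which proves (1).

In (2), $g_\nu^{-1}v^{s-r}g_\mu\in\langle v\rangle$ forces $\nu=\mu$, by taking
degrees, and then $r=s$, by \eqref{eq:malnormal}. So the elements $v^rg_\nu f$ are
orthogonal in $L^2(B)$, and
\[
(T\#L)^*(T\#L)=\tau(f^2)\sum_{\nu,r}\hat T_r(v)^*\,h_\nu^*f^2h_\nu\,\hat T_r(v).
\]
We estimate this element of $B$ inside $W^*(B)$. We have $f^2\le p$ and, as $T$ is
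local, $\hat T_r(v)=p\hat T_r(v)$. By \eqref{eq:php} the right side is at most
\[
\delta\cdot4\delta N\cdot\sum_r|\hat T_r|^2(v).
\]
Finally $\sum_r|\hat T_r(\omega)|^2=\int|T(\zeta,\omega)|^2\,d\zeta\le\delta$ by
Parseval's identity. Thus $\|T\#L\|^2\le4\delta^3N$.
\end{proof}

\subsection{The derivation}

For $m\ge1$ let $w=u\,v\,u^2\,v\,u^4\cdots v\,u^{2^m}$. For $0\le k\le m$, cut $w$
just before and just after the syllable $u^{2^k}$ to obtain
\[
w=x_ky_k=x_k'y_k',\qquad \deg x_k=2^k-1,\qquad \deg x_k'=2^{k+1}-1.
\]
Let $D=D_{H,K}$, where
\[
H=\frac1{m\sqrt2}\sum_{k=1}^m\bigl(x_k^*fSfy_k^*-y_kfSfx_k\bigr),\qquad
K=f\xi f,\qquad \xi=\frac{w+w^*}{\sqrt2}.
\]

\begin{prop}\label{prop:derivation}
We have $\tau\circ D=0$, $\|H\|\le\sqrt{8/m}$, and
\begin{equation}\label{eq:rotation}
DS=-\Theta\#\xi,\qquad D\xi=\Theta\#S+E,
\end{equation}
where $E=E^*$ and $\|T\#E\|\le28\,\delta^{3/2}$ for every local kernel $T$.
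\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lem:trace}, since $D_{H,K}$ depends
linearly on the pair $(H,K)$. The second follows from Lemma \ref{lem:corner}(1). It
remains to estimate $E=D\xi-fSf$, which is the real part of $\sqrt2\,Dw-fSf$.

By the Leibniz rule, $Dw=\sum_{i=0}^m(x_iHy_i-x_i'Hy_i')$. So $m\sqrt2\,Dw$ is the
sum of the following four families of terms $\pm gfSfh$, each indexed by
$0\le i\le m$ and $1\le k\le m$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|l}
\text{sign}&g&h&\deg g&\text{exceptional terms}\\\hline
+&x_ix_k^{-1}&y_k^{-1}y_i&2^i-2^k&i=k\\
-&x_i'x_k^{-1}&y_k^{-1}y_i'&2^{i+1}-2^k&i=k-1\\
-&x_iy_k&x_ky_i&2^i-2^k+\deg w&i=k\\
+&x_i'y_k&x_ky_i'&2^{i+1}-2^k+\deg w&i=k-1
\end{array}
\]
Each row has $m$ exceptional terms and $m^2$ others. The sum $\deg g+\deg h$ is $0$
in the first two rows and $2\deg w$ in the last two. The exceptional terms of the
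first row add up to $m\,fSf$.

In all the remaining terms, $g,h\notin\langle v\rangle$. For the non-exceptional
terms of the first two rows, the degrees are nonzero. In the last two rows,
$\deg g\ge\deg y_k>0$ and $\deg h\ge\deg x_k>0$. For the exceptional terms of the
second row, $g=x_kv^{-1}x_k^{-1}$ and $h=y_k^{-1}vy_k$, and \eqref{eq:malnormal}
applies.

A nonzero integer is a difference of two powers of $2$ in at most one way. Hence
Lemma \ref{lem:corner}(2) applies, with $N=m^2$, to the non-exceptional terms of each
row. Apply it with $N=1$ to each of the $3m$ exceptional terms of the last three
rows. This gives
\[
\bigl\|T\#(m\sqrt2\,Dw-m\,fSf)\bigr\|\le(4m+3m)\cdot4\delta^{3/2}.
\]
Divide by $m$ and take real parts.
\end{proof}

\section{Semicircular absorption}\label{sec:absorption}

Admissible automorphisms preserve the trace, so they extend normally to
$W^*(\mathcal C)$. The extensions fix all spectral projections of $v$.

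\begin{lem}\label{lem:step}
Let $\delta,p,\Theta$ be as in \S\ref{sec:derivation}. For every kernel $T$ and every
$\eta>0$ there are an admissible $\alpha$ with $|\alpha|<\eta$, fixing $S_i$ for
$i\ne j$, and $b=b^*\in B$ such that
\[
\pm\Bigl(\alpha(T\#S)-\bigl(T\cos\tfrac\pi2\Theta\bigr)\#S-b\Bigr)\le44\,\delta^{3/2}p.
\]
\end{lem}

\begin{proof}
Let $(\alpha_t)$ be the flow which Lemma \ref{lem:flow} associates with the
derivation of Proposition \ref{prop:derivation}. Take $m$ so large that
$\alpha=\alpha_{\pi/2}$ satisfies $|\alpha|<\eta$. Put
\[
F(t)=(T\cos t\Theta)\#\alpha_{\pi/2-t}(S)-(T\sin t\Theta)\#\alpha_{\pi/2-t}(\xi).
\]
Then $F(0)=\alpha(T\#S)$ and $F(\pi/2)=(T\cos\frac\pi2\Theta)\#S+b$, where
$b=-(T\sin\frac\pi2\Theta)\#\xi\in B$. When we differentiate using
\eqref{eq:rotation}, all terms but one cancel:
\[
F'(t)=\alpha_{\pi/2-t}(Z_t),\qquad Z_t=(T\sin t\Theta)\#E.
\]
The kernel $T\sin t\Theta$ is local. Hence $Z_t=Z_t^*=Z_tp$ and
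$\|Z_t\|\le28\delta^{3/2}$, so that $\pm Z_t\le28\delta^{3/2}p$. The flow fixes $p$,
so $F'(t)$ obeys the same inequalities. Integrate over $[0,\pi/2]$ and use
$14\pi<44$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the hypothesis of Proposition \ref{prop:criterion}. Divide $\mathbb T$ into
$n\ge4$ closed arcs of measure $1/n$. By the double of an arc we mean the concentric
open arc of measure $2/n$. Enumerate the pairs of distinct arcs by $r=1,\dots,N$.
Let $I_r$ be the union of the doubles of the arcs in the $r$-th pair. Choose a smooth
$\varphi_r:\mathbb T\to[0,1]$ which equals $1$ on these two arcs and vanishes outside
$I_r$. The corresponding $\delta_r,p_r,\Theta_r$ satisfy
\begin{equation}\label{eq:cover}
\delta_r\le\frac4n,\qquad \sum_{r=1}^Np_r\le2n,\qquad
\prod_{r=1}^N\cos\tfrac\pi2\Theta_r=0.
\end{equation}
The second relation holds because a point lies in at most two doubles. The third
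holds because any two points $\zeta,\omega$ are covered by some pair of arcs, and then
$\Theta_r(\zeta,\omega)=1$.

Put $T_r=\prod_{s\le r}\cos\frac\pi2\Theta_s$ and $c=44(4/n)^{3/2}$, and let
$\eta>0$. We construct admissible $\gamma_r$ with $|\gamma_r|\le r\eta$, fixing $S_i$
for $i\ne j$, and $b_r=b_r^*\in B$, such that
\begin{equation}\label{eq:induction}
e_r=\gamma_r(S)-T_r\#S-b_r\qquad\text{satisfies}\qquad
\pm e_r\le c\,(p_1+\dots+p_r)+r\eta.
\end{equation}
Start with $T_0=1$, $\gamma_0=\id$ and $b_0=0$. At step $r$, apply Lemma
\ref{lem:step} to $\delta_r,p_r,\Theta_r$ and the kernel $T_{r-1}$. By
\eqref{eq:small} we can obtain $\alpha$ and $b$ with both $|\alpha|<\eta$ and
$\|\alpha(b_{r-1})-b_{r-1}\|<\eta$. Set $\gamma_r=\alpha\gamma_{r-1}$ and
$b_r=b_{r-1}+b$. Then
\[
e_r=\alpha(e_{r-1})+\bigl(\alpha(b_{r-1})-b_{r-1}\bigr)
+\bigl(\alpha(T_{r-1}\#S)-T_r\#S-b\bigr),
\]
and \eqref{eq:induction} follows because $\alpha$ fixes every $p_s$.

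For $r=N$, \eqref{eq:cover} and \eqref{eq:induction} give
\[
|\gamma_N|\le N\eta,\qquad
\|\gamma_N(S)-b_N\|\le2nc+N\eta=\frac{704}{\sqrt n}+N\eta.
\]
Both bounds become arbitrarily small if we first take $n$ large and then $\eta$
small.
\end{proof}

\section{Free-product consequences}\label{sec:consequences}

We finish by reading off the statements of \cite{Sh}. As $\epsilon\to0$, the
isomorphisms of Theorem \ref{thm:main} converge pointwise in norm to the inclusion
$\mathcal B\subset\mathcal C$, since they do so on $A_1$ and $A_2$. In the
terminology of \cite[Definitions 1.3--1.5]{Sh}, this says that the inclusion has CAAP
relative to $A_2$, with small unitary implementation on $A_1$. The algebras
$UA_1U^*=\Phi(A_1)$ and $A_2=\Phi(A_2)$ are free and generate $\mathcal C$. This is
\cite[Theorem 5.2]{Sh}.

Being trace-preserving, the isomorphisms extend to the weak closures. The extensions
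fix $W^*(A_2)$, agree with $\Ad U$ on $W^*(A_1)$, and converge pointwise in $L^2$ to
the inclusion. This is the corresponding von Neumann algebra property, AAP.

\begin{cor}[{\cite[Theorem 4.1 and Corollary 4.2]{Sh}}]
Let $2\le n\le\infty$ and let $u_1,u_2,\dots$ be the generators of $\mathbb F_n$. The
inclusion
\[
C^*_{\red}(\mathbb F_n)\subset C^*_{\red}(\mathbb F_n)*_{\red}C^*(S_j:j\in J)
\]
has CAAP relative to $C^*(u_i:i\ge2)$, with small unitary implementation on
$C^*(u_1)$. Its weak closure has AAP relative to $W^*(u_i:i\ge2)$, with small unitary
implementation on $W^*(u_1)$. In particular, the two $C^*$-algebras are isomorphic,
and $L(\mathbb F_n)\cong L(\mathbb F_{n+|J|})$.
\end{cor}

\begin{proof}
Take $A_1=C^*(u_1)$ and $A_2=C^*(u_i:i\ge2)$, and recall that
$W^*(S_j)\cong L(\mathbb Z)$ as tracial algebras.
\end{proof}

\begin{cor}[{\cite[Corollary 5.3]{Sh}}]
For $2\le n\le\infty$ there is a trace-preserving isomorphism
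$C^*(S_1,\dots,S_n)\cong C^*(S_1,S_2)$.
\end{cor}

\begin{proof}
If $\chi$ is the distribution function of the semicircle law, then
$\exp(2\pi i\chi(S_k))$ is a Haar unitary in $C^*(S_k)$. Apply Theorem \ref{thm:main}
to $A_1=C^*(S_1)$, $A_2=C^*(S_2)$ and the remaining semicircular elements.
\end{proof}

\begin{rem}
The applications in \cite[\S\S5--6]{Sh} to free products of groups, to elementary
inclusions and, through \cite{HP}, to free powers of the Jiang--Su algebra use
absorption only in the forms proved above. They apply without change.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ELN} G. A. Elliott, C. G. Li and Z. Niu, Classification of reduced free
products of nuclear $C^*$-algebras, arXiv:2610.36459 (2026).

\bibitem{HP} I. Hirshberg and N. C. Phillips, An isomorphism theorem for infinite
reduced free products, arXiv:2602.10220 (2026).

\bibitem{KNPS} T. Kemp, I. Nourdin, G. Peccati and R. Speicher, Wigner chaos and the
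fourth moment, Ann. Probab. 40 (2012), 1577--1635.

\bibitem{OpenAI} OpenAI, An isomorphism of the free group factors, preprint,
September 23, 2026, result 287 at github.com/openai/math.

\bibitem{PV} M. Pimsner and D. Voiculescu, $K$-groups of reduced crossed products by
free groups, J. Operator Theory 8 (1982), 131--156.

\bibitem{AValued} D. Shlyakhtenko, $A$-valued semicircular systems, J. Funct. Anal.
166 (1999), 1--47.

\bibitem{Microstates} D. Shlyakhtenko, Lower estimates on microstates free entropy
dimension, Anal. PDE 2 (2009), 119--146.

\bibitem{Sh} D. Shlyakhtenko, On the isomorphism of semicircular algebras,
arXiv:2610.19590 (2026).

\bibitem{EntropyV} D. Voiculescu, The analogues of entropy and of Fisher's
information measure in free probability theory. V. Noncommutative Hilbert transforms,
Invent. Math. 132 (1998), 189--227.

\bibitem{Liberation} D. Voiculescu, The analogues of entropy and of Fisher's
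information measure in free probability theory. VI. Liberation and mutual free
information, Adv. Math. 146 (1999), 101--166.

\bibitem{Cyclomorphy} D. Voiculescu, Cyclomorphy, Int. Math. Res. Not. 2002, no. 6,
299--332.

\end{thebibliography}
\end{document}
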